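\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\mathchardef\mhyphen="2D
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{examp}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Dctr}{D^{\mathrm{ctr}}}
\newcommand{\Dco}{D^{\mathrm{co}}}
\newcommand{\Dabs}{D^{\mathrm{abs}}}
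\newcommand{\Dtw}{D^{\mathrm{II}}_c}
\newcommand{\Lot}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator*{\colim}{colim}

\title{A Classification of Derived Categories of the Second Kind\\ and Curved Morita Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which categories occur as derived categories of the second kind of curved differential graded algebras over a field. The contraderived and coderived categories of such an algebra are the kernels of induction and coinduction along a single functor between small DG categories, and its twisted derived category is generated by the perfect modules in the first kernel. Conversely, every DG functor arises in this way. We deduce a counterpart of Keller's recognition theorem: the absolute derived categories of curved algebras of finite global dimension are precisely the dualizable categories. As applications, we prove that the contraderived category of left modules is always the dual of the coderived category of right modules, and we describe all continuous functors between dualizable categories by curved bimodules.
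\end{abstract}

\tableofcontents

\section{Introduction}

Two theorems govern derived categories of the first kind. By Keller \cite{Keller}, the derived categories of small differential graded (DG) categories are exactly the compactly generated DG categories. By To\"en \cite{Toen}, the continuous functors between them are given by bimodules. Neither theorem applies to a curved differential graded algebra (CDG algebra) $A$, because its modules have no cohomology. Here one uses Positselski's derived categories of the second kind \cite{Pos}. In the form given to them by Becker \cite{Becker}, these are the contraderived category $\Dctr(A)$ of graded projective CDG modules and the coderived category $\Dco(A)$ of graded injective ones. Guan and Lazarev \cite{GL} added the twisted derived category $\Dtw(A)$. The three are related by functors
\begin{displaymath}
\Dtw(A)\hookrightarrow \Dctr(A)\xrightarrow{\ \kappa_A\ }\Dco(A)\ .
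\end{displaymath}
If the underlying graded algebra $A^\#$ has finite global dimension, then $\kappa_A$ is an equivalence. In that case the definitions of Becker and Positselski both give the absolute derived category $\Dabs(A)$.

The twisted derived category is compactly generated and is described by Koszul duality. Guan and Lazarev identify it with the coderived category of comodules over the extended bar construction $\check{B}A$, and Hoyer and Rasmussen \cite{HR} complete this to a triality with contramodules. Less is known about the other two categories. They are well generated, and they are compactly generated under Noetherian or coherence hypotheses; see \cite{Jorgensen,KrauseStable,NeemanFlat,Stovicek} for rings and \cite{Pos,PS,PSctr} for CDG rings. In the other direction, categorical Koszul duality \cite{HL} combined with \cite[Section 6.7]{Pos} realizes compactly generated categories over cobar constructions. To our knowledge, no description of the class of all derived categories of the second kind has been available. The theory of bimodules is also incomplete: Hoyer and Rasmussen construct a derived tensor product on twisted derived categories and ask whether it is associative.

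In this paper we prove the analogue of Keller's theorem for arbitrary CDG algebras and draw the consequences for Morita theory. For a DG functor $F:\cA\to\cB$ between small DG categories, let $F_!,F_*:D(\cA)\to D(\cB)$ be the left and right adjoints of restriction. Our first result says that derived categories of the second kind are the same thing as kernels of these functors.

\begin{thmx}[Theorem~\ref{thm:main}]\label{A}
For every CDG algebra $A$ there is a DG functor $F$, and for every DG functor $F$ there is a CDG algebra $A$, such that
\begin{displaymath}
\Dctr(A)\simeq\ker F_!\ ,\qquad \Dco(A)\simeq\ker F_*\ ,
\end{displaymath}
and $\Dtw(A)$ is the localizing subcategory generated by the perfect modules in $\ker F_!$. These equivalences turn $\kappa_A$ into the natural functor $\ker F_!\to\ker F_*$.
\end{thmx}

It follows that Koszul triality extends to the categories of Becker if the bar construction is replaced by a morphism of coalgebras (Corollary~\ref{cor:triality}). It also follows that there is no general comodule-contramodule correspondence on the algebra side: any two compactly generated categories are the contraderived and the coderived category of one CDG algebra (Corollary~\ref{cor:two}).

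Next we consider the case in which the two categories agree. The answer is the class of dualizable categories \cite{Lurie,Efimov}. Besides the compactly generated categories, it contains the categories of sheaves on locally compact Hausdorff spaces and the derived categories of almost modules.

\begin{thmx}[Theorem~\ref{thm:dualizable}]\label{B}
For a presentable $k$-linear stable $\infty$-category $\cT$, the following are equivalent:
\begin{enumerate}
\item $\cT$ is dualizable.
\item $\cT\simeq\Dabs(A)$ for a CDG algebra $A$ such that $A^\#$ has finite global dimension.
\item $\cT\simeq\Dctr(A)$ for a CDG algebra $A$ such that $\kappa_A$ is an equivalence.
\end{enumerate}
In (2), the global dimension can be taken to be at most $4$, and $\Dtw(A)$ is the localizing subcategory generated by the compact objects of $\cT$.
\end{thmx}

Without any hypothesis on $A$, there is still a duality between left and right modules. In the coherent case it was known as an anti-equivalence between compact objects \cite{Jorgensen,NeemanFlat,PSctr}. In general it appears to be new even for complexes over an ordinary algebra. We write $\Fun^L$ for the category of continuous $k$-linear functors.

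\begin{thmx}[Theorem~\ref{thm:duality}]\label{C}
For every CDG algebra $A$, the tensor product over $A$ induces an equivalence
\begin{displaymath}
\Dctr(A)\simeq\Fun^L(\Dco(A^{op}),D(k))\ .
\end{displaymath}
\end{thmx}

We call the algebras constructed in the proof of Theorem~\ref{B} \emph{standard}. They represent all dualizable categories, and they satisfy the analogue of To\"en's theorem.

\begin{thmx}[Theorem~\ref{thm:morita}]\label{D}
For standard CDG algebras $R$ and $R'$ there are equivalences
\begin{displaymath}
\Dabs(R)\otimes\Dabs(R')\simeq\Dabs(R\otimes R')\ ,\qquad
\Dabs(R'\otimes R^{op})\simeq\Fun^L(\Dabs(R),\Dabs(R'))\ .
\end{displaymath}
The second one takes tensor products of bimodules to composites of functors.
\end{thmx}

By contrast, the tensor product of Hoyer and Rasmussen is not associative in general (Proposition~\ref{prop:nonassoc}). This answers their question.

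The main construction behind these results assigns to a morphism $A\to B$ the algebra $A\oplus cB[c]$, with $c$ added to the curvature. Its derived categories of the second kind are the kernels of extension and coextension of scalars. The proof combines Milnor patching with a contractibility phenomenon studied by Keller, Lowen and Nicol\'as \cite{KLN}. In the opposite direction we use the pure derived category \cite{NeemanFlat,Stovicek}, Auslander's formula \cite{Auslander,KrauseAus}, and Krause's method of forming telescopes along an ideal \cite{KrauseCoh}. The bound on the global dimension comes from replacing an arbitrary homological epimorphism by one with a strictly idempotent kernel, modelled on Keller's example \cite{KellerSm}.

\section{Preliminaries}

\subsection{Notations and conventions}

We fix a field $k$. Gradings are cohomological and indexed by $\mathbb{Z}$, and $\otimes$ and $\Hom$ without subscript are taken over $k$. Modules are left modules unless stated otherwise. The global and weak dimension of a graded algebra refer to graded left modules.

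We regard pretriangulated DG categories as $k$-linear stable $\infty$-categories, use the same symbol for their homotopy categories, and write $[X,Y]$ for morphisms in the latter. Our functors are induced by DG functors, so equivalences can be checked on homotopy categories. An exact functor is \emph{continuous} if it preserves coproducts. Tensor products of presentable categories are taken over $D(k)$. We write $\Loc$ and $\thick$ for generated localizing and thick subcategories. Orthogonals are taken with respect to all shifts.

\subsection{Derived categories of the second kind}

The material in this subsection is known; see \cite{Pos,Becker,GL}.

A CDG algebra $A=(A^\#,d,h)$ is a graded algebra with a derivation $d$ of degree $1$ and an element $h$ of degree $2$ such that $dh=0$ and $d^2=[h,-]$. A CDG module is a graded module $M$ with a compatible derivation satisfying $d_M^2=h$. The homogeneous $A^\#$-linear maps form complexes $\Hom_A(M,N)$, and we denote the resulting homotopy category by $H(A)$. Right modules are modules over $A^{op}$, which has curvature $-h$.

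Morphisms of CDG algebras are required to preserve $d$ and $h$. Restriction along $A\to B$ has the DG adjoints $B\otimes_A-$ and $\Hom_A(B,-)$. The first preserves graded projective modules and the second preserves graded injective ones.

CDG modules with closed morphisms are the same as graded modules over the algebra $A[\delta]=A\oplus A\delta$, where $[\delta,a]=da$ and $\delta^2=h$. For a graded vector space $V$ put $G(V)=A[\delta]\otimes V$. This module is graded free, and $\partial/\partial\delta$ contracts it. We call a CDG module \emph{finitely presented} if it is so over $A[\delta]$; it is then finitely presented over $A^\#$.

A CDG module is \emph{filtered by} a class $\mathcal U$ if it is the union of a continuous well-ordered chain of CDG submodules, starting at $0$, whose inclusions split over $A^\#$ and whose successive quotients lie in $\mathcal U$.

\begin{lemma}\label{lem:elementary}
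\begin{enumerate}
\item A graded projective CDG module is homotopy equivalent to one with underlying module $A\otimes V$. A graded injective CDG module is homotopy equivalent to one with underlying module $\Hom(A,V)$.
\item If $X$ is filtered by modules $U$ with $\Hom_A(U,Y)$ acyclic, then $\Hom_A(X,Y)$ is acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), add the contractible module $G(W)$, respectively $\Hom(A[\delta],W)$, for a sufficiently large $W$ and apply Eilenberg's swindle. Part (2) is Eklof's lemma: $\Hom_A(X,Y)$ is the limit of a continuous inverse system of surjections with acyclic kernels.
\end{proof}

\begin{definition}
The \emph{contraderived category} $\Dctr(A)\subset H(A)$ consists of the graded projective modules, and the \emph{coderived category} $\Dco(A)\subset H(A)$ of the graded injective ones. Objects of $\Dctr(A)^\perp$ are \emph{contraacyclic}, and objects of ${}^\perp\Dco(A)$ are \emph{coacyclic}. A \emph{twisted module} is a CDG module which is graded free of finite rank. Twisted modules form a triangulated subcategory $\Tw(A)$, and the \emph{twisted derived category} is $\Dtw(A)=\Loc(\Tw(A))\subset\Dctr(A)$.
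\end{definition}

The last category is equivalent to $H(A)/\Tw(A)^\perp$, the homotopy category of the model structures in \cite{GL,HR}.

\begin{theorem}[{\cite[Propositions 1.3.6 and 1.3.8]{Becker}, \cite[Section 7]{PS}}]\label{thm:becker}
Let $A$ be a CDG algebra.
\begin{enumerate}
\item Every CDG module $X$ admits a morphism $P\to X$ with $P$ graded projective and contraacyclic cone, and a morphism $X\to I$ with $I$ graded injective and coacyclic cone.
\item The coacyclic modules form the smallest class which contains the contractible modules and is closed under extensions and filtered colimits.
\end{enumerate}
\end{theorem}

By (1) there is a functor $\kappa_A:\Dctr(A)\to\Dco(A)$ characterized by $[\kappa_AP,I]\cong[P,I]$.

The \emph{absolute derived category} $\Dabs(A)$ is the quotient of $H(A)$ by the thick subcategory generated by the totalizations of short exact sequences. Objects of that subcategory are called absolutely acyclic.

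\begin{theorem}[{\cite[Section 3.6]{Pos}}]\label{thm:findim}
If $A^\#$ has finite global dimension, then the coacyclic, contraacyclic and absolutely acyclic modules coincide. The functors $\Dctr(A)\to\Dabs(A)\leftarrow\Dco(A)$ are equivalences, and so is $\kappa_A$.
\end{theorem}

\subsection{DG functors and dualizable categories}

For a small DG category $\cA$, let $D(\cA)$ be the derived category of covariant DG functors from $\cA$ to complexes. Its compact objects are called perfect.

\begin{theorem}[{\cite[Section 4]{Keller}}]\label{thm:keller}
Let $\mathcal H$ be the homotopy category of a pretriangulated DG category with direct sums, and let $\cC$ be a small full DG subcategory of compact objects. The functor
\begin{displaymath}
y:\mathcal H\to D(\cC^{op})\ ,\qquad yX=\Hom(-,X)|_{\cC}\ ,
\end{displaymath}
restricts to an equivalence $\Loc(\cC)\simeq D(\cC^{op})$. The map $[X,Y]\to[yX,yY]$ is bijective whenever $X\in\Loc(\cC)$.
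\end{theorem}

In particular, every $Y\in\mathcal H$ lies in a triangle
\begin{equation}\label{eq:approx}
Y'\to Y\to Y''\qquad\text{with } Y'\in\Loc(\cC)\text{ and } yY''=0\ ,
\end{equation}
and $\Loc(\cC)={}^\perp(\ker y)$.

A DG functor $F:\cA\to\cB$ gives adjoint functors $F_!\dashv F^*\dashv F_*$ between derived categories. We have $\ker F_!={}^\perp(\im F^*)$ and $\ker F_*=(\im F^*)^\perp$. The inclusion of $\ker F_*$ has a left adjoint $\lambda$, which identifies $\ker F_*$ with $D(\cA)/\Loc(\im F^*)$. One calls $F$ a \emph{homological epimorphism} if $F^*$ is fully faithful, or equivalently if $\cB\Lot_{\cA}\cB\to\cB$ is a quasi-isomorphism.

\begin{theorem}[{\cite[Section D.7]{Lurie}, \cite[Section 1]{Efimov}}]\label{thm:efimov}
For a presentable $k$-linear stable $\infty$-category $\cT$, the following are equivalent:
\begin{enumerate}
\item $\cT$ is dualizable for the tensor product of such categories.
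\item $\cT$ is a retract of some $D(\cA)$ by continuous functors.
\item $\cT\simeq\ker F_!$ for a homological epimorphism $F$.
\end{enumerate}
\end{theorem}

We call $\cA$ \emph{semifree} if its underlying graded category is free on a well-ordered set of homogeneous arrows and the differential of each arrow involves only earlier ones. DG categories with a fixed set of objects form a model category in which the fibrations are the surjections and the weak equivalences are the quasi-isomorphisms \cite[Section 6]{SS}. Semifree categories are cofibrant, and every DG category has a semifree resolution.

\begin{lemma}\label{lem:normal}
Every DG functor $F:\cA\to\cB$ can be replaced by a surjective functor between semifree categories which is the identity on objects, without changing $D(\cA)$ and its subcategories $\ker F_!$ and $\ker F_*$. A homological epimorphism is replaced by a homological epimorphism.
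\end{lemma}
\begin{proof}
Factor $F$ as $\cA\to\cB'\xrightarrow{j}\cB$, where the first functor is the identity on objects and $j$ is fully faithful. Then $j_!$ and $j_*$ are fully faithful, so passing to $\cB'$ does not change the kernels. If $F^*$ is fully faithful, then $j^*$ is conservative and hence an equivalence. Now choose a semifree resolution $\cB''\to\cB'$. Factor $\cA\times_{\cB'}\cB''\to\cB''$ as a quasi-isomorphism followed by a surjection, and precompose this surjection with a semifree resolution.
\end{proof}

\section{The classification}

\subsection{From CDG algebras to DG functors}

\begin{definition}\label{def:presents}
A DG functor $F:\cA\to\cB$ \emph{presents} a CDG algebra $A$ if there are equivalences
\begin{displaymath}
\Phi:\Dctr(A)\to\ker F_!\ ,\qquad\Psi:\Dco(A)\to\ker F_*
\end{displaymath}
with the following properties:
\begin{enumerate}
\item There are natural isomorphisms $[P,I]\cong[\Phi P,\Psi I]$ for $P\in\Dctr(A)$ and $I\in\Dco(A)$.
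\item The module $\Phi P$ is perfect over $\cA$ if and only if $P\in\thick(\Tw(A))$.
\end{enumerate}
\end{definition}

Condition (1) says that $\Psi\kappa_A\cong\lambda\Phi$. By (2), $\Phi$ identifies $\Dtw(A)$ with the localizing subcategory generated by the perfect modules in $\ker F_!$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Every CDG algebra is presented by a DG functor.
\item Every DG functor between small DG categories presents a CDG algebra.
\end{enumerate}
\end{theorem}

We prove (1) here and (2) in Section~\ref{sec:realize}. Fix $A$, and let $\cC$ be a small DG category representing all finitely presented CDG modules. It is closed under shifts and cones, it contains the twisted modules, and its objects are compact in $H(A)$. Put $\cL=\Loc(\cC)\subset H(A)$, and let $y$ be as in Theorem~\ref{thm:keller}.

For $M\in\cC$ and any $X$, let $J(M,X)\subset\Hom_A(M,X)$ consist of the maps which factor over $A^\#$ through a free module of finite rank. Such a free module is a graded summand of a twisted module $G(V)$, so the Leibniz rule shows that $J(M,X)$ is a subcomplex. It commutes with filtered colimits in $X$. Thus $J$ is a DG ideal of $\cC$, and we set
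\begin{displaymath}
F:\cC^{op}\to(\cC/J)^{op}\ ,\qquad \bar yX=\Hom_A(-,X)/J(-,X)\ .
\end{displaymath}
The projection $yX\to F^*\bar yX$ is adjoint to a natural map $F_!yX\to\bar yX$. Both sides are continuous in $X\in H(A)$, and the map is invertible on $\cC$. Hence
\begin{equation}\label{eq:ind}
F_!yX\cong\bar yX\qquad\text{for all }X\in\cL\ .
\end{equation}

\begin{lemma}\label{lem:proj}
Every graded projective CDG module lies in $\cL$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:elementary} we may assume that $P^\#=A\otimes V$. Suppose first that $V$ has countable dimension. The kernel of $G(V)\to P$ is a graded summand of $G(V)$, so $P$ is countably presented over $A[\delta]$. Thus $P$ is the colimit of a sequence of objects $M_n\in\cC$. The telescope sequence $0\to\bigoplus M_n\to\bigoplus M_n\to P\to0$ splits over $A^\#$, whence $P\in\cL$.

In general, the differential of a basis element involves finitely many basis elements. Each basis element therefore lies in a countable subset of the basis which spans a CDG submodule. It follows that $P$ is filtered by graded free modules of countable rank. Lemma~\ref{lem:elementary} gives $P\in{}^\perp(\ker y)=\cL$.
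\end{proof}

\begin{lemma}\label{lem:ctr}
The functor $y$ restricts to an equivalence $\Dctr(A)\simeq\ker F_!$.
\end{lemma}
\begin{proof}
It is fully faithful by Lemma~\ref{lem:proj}. If $P$ is graded projective, then $\bar yP=0$, so $yP\in\ker F_!$ by \eqref{eq:ind}.

Conversely, let $X\in\cL$ have $\bar yX$ acyclic. Replacing $X$ by the cone of the morphism $P\to X$ from Theorem~\ref{thm:becker}, we may assume that $X$ is also contraacyclic, and we must show that $X=0$. It suffices to show that every closed morphism $g_0:M_0\to X$ with $M_0\in\cC$ is null-homotopic.

Since $\bar yX$ is acyclic, $g_0$ is homotopic to a closed element of $J(M_0,X)$. Write $X$ as a filtered colimit of finitely presented modules. We obtain $M_1\in\cC$ and closed morphisms $e_0\in J(M_0,M_1)$ and $g_1:M_1\to X$ with $g_1e_0\simeq g_0$. Iterating gives a sequence
\begin{displaymath}
M_0\xrightarrow{e_0}M_1\xrightarrow{e_1}M_2\to\cdots
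\end{displaymath}
of closed morphisms in $J$ such that $g_0$ factors in $H(A)$ through its telescope $T\in\cL$.

Let $M$ be the colimit of this sequence. As $y$ commutes with filtered colimits, $yT\cong yM$. The graded module $M^\#$ is a sequential colimit of free modules of finite rank, so it has projective dimension at most $1$. Choose a surjection $P_0=G(V)\to M$. Its kernel $P_1$ is graded projective. Every graded map from an object of $\cC$ to $M$ factors through a free module, so $0\to yP_1\to yP_0\to yM\to0$ is exact.

Thus $T$ and $\cone(P_1\to P_0)$ are objects of $\cL$ with isomorphic images under $y$. So $T$ is homotopy equivalent to a graded projective module. As $X$ is contraacyclic, $g_0$ is null-homotopic.
\end{proof}

\begin{lemma}\label{lem:compact}
If $P\in\Dctr(A)$ and $yP$ is perfect, then $P\oplus P[1]$ is homotopy equivalent to a twisted module.
\end{lemma}
\begin{proof}
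We may take $P$ graded free. It is a direct summand in $H(A)$ of an object of $\cC$, so its identity is homotopic to a closed endomorphism $e$ with finitely generated image. Write $P^\#=A\otimes(V_0\oplus V_1)$, where $V_0$ is finite dimensional and $e(P)\subset A\otimes V_0$. Let $Z=\cone(1-e)$. Since $1-e$ is null-homotopic, $Z\cong P[1]\oplus P$.

Consider the closed morphism $G(V_1[1])\to Z$ given, in the coordinates of the cone, by
\begin{displaymath}
v\mapsto(v,0)\ ,\qquad\delta v\mapsto(-dv,\,v-ev)\ .
\end{displaymath}
Its composite with the graded projection onto $A\otimes(V_1[1]\oplus V_1)$ is block unitriangular and hence invertible. So the morphism is a graded split injection, and its cokernel is graded free on $V_0[1]\oplus V_0$. As $G(V_1[1])$ is contractible, $Z$ is homotopy equivalent to this cokernel.
\end{proof}

\begin{lemma}\label{lem:co}
For every CDG module $X$ and every graded injective $I$, the map $[X,I]\to[yX,yI]$ is bijective. Moreover, $y$ restricts to an equivalence $\Dco(A)\simeq\ker F_*$.
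\end{lemma}
\begin{proof}
Suppose that $yY=0$. Then every closed morphism $M\to Y$ with $M\in\cC$ factors through the finitely presented contractible module $\cone(\mathrm{id}_M)$. By Lenzing's factorization criterion, $Y$ is a filtered colimit of contractible modules, so it is coacyclic. The first assertion now follows from the triangle \eqref{eq:approx} for $X$. In particular, $y$ is fully faithful on $\Dco(A)$.

Put $\cS=\Loc(\im F^*)$. It is generated by the modules $\bar yM$ with $M\in\cC$, and $\cS^\perp=\ker F_*$. Let $T$ be the totalization of an exact sequence $0\to X'\to X\to X''\to0$. Since $\Hom$ is left exact, $yT$ is quasi-isomorphic to a shift of $\coker(yX\to yX'')$. This cokernel is annihilated by $J$, because a map to $X''$ which factors through a free module lifts to $X$. Hence $yT\in\cS$.

If $X''=M\in\cC$ and $X$ is a twisted module, the cokernel is exactly $\bar yM$. Therefore
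\begin{equation}\label{eq:gens}
\cS=\Loc\big(\,yT\ :\ T=\mathrm{Tot}(K\to Q\to M)\,\big)\ ,
\end{equation}
where, for each $M\in\cC$, we may use any surjection from a twisted module $Q$, with kernel $K$. Totalizations are coacyclic, so the first assertion gives $yI\in\cS^\perp$.

The class of modules $X$ with $yX\in\cS$ contains the contractible modules. It is closed under extensions by the above. It is closed under filtered colimits because filtered colimits of DG modules over $\cC^{op}$ are homotopy colimits. By Theorem~\ref{thm:becker} it contains all coacyclic modules.

Finally, every object of $\cS^\perp$ has the form $yX$. Choose $X\to I$ with $I$ graded injective and coacyclic cone $Z$. Then $yZ\in\cS\cap\cS^\perp=0$, so $yX\cong yI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\Phi$ and $\Psi$ be the restrictions of $y$. They are equivalences by Lemmas~\ref{lem:ctr} and~\ref{lem:co}. The latter also gives condition (1) of Definition~\ref{def:presents}. Condition (2) follows from Lemma~\ref{lem:compact} and the inclusion $\Tw(A)\subset\cC$.
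\end{proof}

\subsection{The curved fibre of a morphism}

\begin{definition}
Let $f:A\to B$ be a morphism of CDG algebras. Let $B_c$ be the polynomial algebra $B[c]$ on a closed central variable of degree $2$, with curvature $h_B+c$. Setting $c=0$ defines a morphism $B_c\to B$. The \emph{curved fibre} of $f$ is the CDG algebra
\begin{displaymath}
R(f)=A\times_BB_c=A\oplus cB[c]\ ,
\end{displaymath}
with curvature $h_A+c$.
\end{definition}

For $k[x]\to k$ this is the coordinate cross $k[x,c]/(xc)$ with potential $c$. Compare the failure of localization for matrix factorizations on singular schemes found in \cite[Section 3.3]{EP}.

\begin{prop}\label{prop:fibre}
Put $R=R(f)$. The functors $A\otimes_R-$ and $\Hom_R(A,-)$ induce equivalences
\begin{align*}
\Dctr(R)&\simeq\ker\big(B\otimes_A-:\Dctr(A)\to\Dctr(B)\big)\ ,\\
\Dco(R)&\simeq\ker\big(\Hom_A(B,-):\Dco(A)\to\Dco(B)\big)\ .
\end{align*}
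For $P\in\Dctr(R)$ and $I\in\Dco(R)$ there is a natural isomorphism $[P,I]\cong[A\otimes_RP,\Hom_R(A,I)]$. Moreover, $P\in\thick(\Tw(R))$ if and only if $A\otimes_RP\in\thick(\Tw(A))$.
\end{prop}
\begin{proof}
We first show that graded projective and graded injective CDG modules over $B_c$ are contractible. It suffices to treat a module $M$ with $M^\#=B[c]\otimes V$ or $M^\#=\Hom(B[c],V)$. In both cases, differentiation in $c$ gives an operator $\partial$ on $M$ which commutes with $B$ and satisfies $[\partial,c]=1$. The operator $s=[\partial,d_M]$ is $B[c]$-linear, since $\partial/\partial c$ commutes with the differential of $B[c]$. It satisfies
\begin{displaymath}
[d_M,s]=[\partial,d_M^2]=[\partial,h_B+c]=1\ .
\end{displaymath}

In particular, $B_c\otimes_RP$ and $\Hom_R(B_c,I)$ are contractible. Hence the two functors take values in the stated kernels. By adjunction, $\Hom_R(P,N)$ and $\Hom_R(N,I)$ are acyclic for every CDG module $N$ over $B_c$.

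Let $\mathfrak a=cB[c]$. It is the kernel of $R\to A$ and also an ideal of $B_c$. For $P'$ graded projective and $I'$ graded injective over $R$, there are exact sequences
\begin{gather*}
0\to\mathfrak a\otimes_RP'\to P'\to A\otimes_RP'\to0\ ,\\
0\to\Hom_R(A,I')\to I'\to\Hom_R(\mathfrak a,I')\to0\ ,
\end{gather*}
in which the terms involving $\mathfrak a$ are CDG modules over $B_c$. Applying $\Hom_R(P,-)$ to the first sequence shows that $A\otimes_R-$ is fully faithful. Applying $\Hom_R(-,I)$ to the second shows that $\Hom_R(A,-)$ is fully faithful. Applying $\Hom_R(P,-)$ to the second gives the isomorphism of pairings.

The category $\Dctr(R)$ has coproducts and $\Dco(R)$ has products, so both are idempotent complete. Their essential images are therefore closed under summands, and in proving essential surjectivity we may replace a module $Q$ by $Q\oplus Q[1]$. If $N$ is contractible, then $N\oplus N[1]\cong\cone(\mathrm{id}_N)$ has a contracting homotopy of square zero.

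We may thus assume that $Q^\#=A\otimes V$ and that $Q_B=B\otimes_AQ$ has a contracting homotopy $s$ with $s^2=0$. Equip $Q_c=B[c]\otimes_BQ_B$ with the differential $d+cs$. Its square is $h_B+c$, so $Q_c$ is a CDG module over $B_c$. The fibre product $P=Q\times_{Q_B}Q_c$ is a CDG module over $R$ with $P^\#=R\otimes V$ and $A\otimes_RP=Q$.

In the injective case, assume that $Q^\#=\Hom(A,V)$ and that $Q_B=\Hom_A(B,Q)$ has a contracting homotopy $s$ with $s^2=0$. Equip $Q_c=\Hom_B(B[c],Q_B)$ with $d+cs$, and let $I$ be the pushout of $Q\leftarrow Q_B\to Q_c$. The exact sequence $0\to R\to A\oplus B[c]\to B\to0$ shows that $I^\#=\Hom(R,V)$, and then $\Hom_R(A,I)=Q$.

For the last assertion, note that $A\otimes_R-$ preserves twisted modules. Conversely, let $Q\in\thick(\Tw(A))$ lie in the kernel. Then $Q$ is the image of a homotopy idempotent $e$ on a twisted module, so $Q\oplus Q[1]\cong\cone(1-e)$ is isomorphic in $H(A)$ to a twisted module. The construction above lifts the sum of this module and its shift to a twisted module over $R$.
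\end{proof}

\subsection{From DG functors to CDG algebras}\label{sec:realize}

To apply Proposition~\ref{prop:fibre}, we must model a DG functor by a morphism of algebras. Objects will become Maurer-Cartan elements.

Let $E$ be a DG algebra and let $(\xi_x)_{x\in X}$ be elements of degree $1$ with $d\xi_x+\xi_x^2=0$. Let $E_x$ be the twisted module with one generator $e$ and $de=-\xi_xe$, and let ${}_xE$ be the dual right module. For a DG module $M$ we have
\begin{displaymath}
\Hom_E(E_x,M)={}_xE\otimes_EM=M_x\ ,\qquad\text{where }M_x=(M,d+\xi_x)\ .
\end{displaymath}
Let $\cE$ be the DG category with objects $X$ and $\cE(x,z)=(E,d_{xz})$, where
\begin{displaymath}
d_{xz}a=da+\xi_za-(-1)^{|a|}a\xi_x\ .
\end{displaymath}
It is opposite to the full DG subcategory on the $E_x$, and $x\mapsto M_x$ is an $\cE$-module $\rho M$.

\begin{definition}
A DG bimodule over $E$ is \emph{cellular} if it is filtered by shifts of the bimodules $E_x\otimes{}_zE$. The family $(\xi_x)$ \emph{resolves $E$ in length $n$} if there is an exact sequence of DG bimodules $0\to K_n\to\cdots\to K_0\to E\to0$ with all $K_i$ cellular.
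\end{definition}

\begin{lemma}\label{lem:cellular}
Suppose that $(\xi_x)$ resolves $E$ in length $n$. Then $\gldim(E^\#\otimes S)\le n+\gldim S$ for every graded algebra $S$. The functor $\rho$ induces an equivalence $\Dabs(E)\simeq D(\cE)$, under which $\thick(\Tw(E))$ corresponds to the perfect modules.
\end{lemma}
\begin{proof}
The resolution splits as a sequence of graded right modules, so the modules $K_i\otimes_EM$ resolve $M$. If $M$ is a graded $E^\#\otimes S$-module, they are direct sums of shifts of $E\otimes M$. This gives the bound.

By Theorem~\ref{thm:findim}, $\Dabs(E)\simeq\Dctr(E)$, and twisted modules are compact there. The functor $\rho$ preserves short exact sequences, so it descends to $\Dabs(E)$. Suppose that all $M_z$ are acyclic. Then $K_i\otimes_EM$ is filtered by shifts of the contractible modules $E_x\otimes M_z$, so it is contractible by Lemma~\ref{lem:elementary}. Hence $M$ is absolutely acyclic. Thus the $E_x$ are compact generators, and Theorem~\ref{thm:keller} applies.
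\end{proof}

The next construction is left adjoint to the passage from a DG algebra to its DG category of Maurer-Cartan elements. Compare \cite{BL}, and the use of cofibrant algebras in \cite[Section 9.4]{Pos}.

\begin{definition}
For a small DG category $\cA$, let $L\cA$ be the graded algebra generated by the morphisms of $\cA$ and by an element $\xi_x$ of degree $1$ for each object $x$. The relations are linearity on each morphism space, $\mathrm{id}_x=1$, and $ab=a\circ b$ for composable morphisms. The differential is given by
\begin{displaymath}
d\xi_x=-\xi_x^2\ ,\qquad da=d_{\cA}a-\xi_za+(-1)^{|a|}a\xi_x\quad\text{for }a:x\to z\ .
\end{displaymath}
\end{definition}

These formulas respect the relations. They say that $d_{xz}a=d_{\cA}a$, which implies $d^2=0$. Let $\cA_+$ be the disjoint union of $\cA$ and an object $0$ with endomorphism algebra $k$, and put $\xi_0=0$. For $E=L\cA$ with the family $(\xi_x)_{x\in\cA_+}$, we obtain a DG functor $\cA_+\to\cE$.

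We call $\cA$ \emph{ind-semifree} if it is the colimit of a sequence of semifree categories along functors which are the identity on objects. Semifree categories suffice for Theorem~\ref{thm:main}; the larger class is needed in Section~\ref{sec:findim}.

\begin{lemma}\label{lem:L}
Let $\cA$ be ind-semifree and $E=L\cA$.
\begin{enumerate}
\item The functor $\cA_+\to\cE$ is a quasi-isomorphism.
\item The family $(\xi_x)$ resolves $E$ in length $2$, and $E^\#$ has weak dimension at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The assertion is compatible with filtered colimits. So we may assume that $\cA$ is semifree with finitely many objects and generating arrows.

Let $\Lambda\subset E$ be the free algebra on the $\xi_x$ with $x\neq0$. Let $S$ be the algebra of functions on the objects of $\cA_+$, with characters $\chi_x$ and simple modules $k_x$. The substitution $\xi_x=\chi_x-\chi_0$ identifies $\Lambda_{xz}=(\Lambda,d_{xz})$ with the normalized Hochschild cochain complex of $S$ with coefficients in $\Hom(k_x,k_z)$. This complex computes $\Ext_S(k_x,k_z)$. As $S$ is semisimple, $\Lambda_{xz}$ has cohomology $k\cdot1$ if $x=z$ and is acyclic otherwise.

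Give the generating arrows positive integer weights, inductively chosen so that $d_{\cA}$ lowers weight, and give the $\xi_x$ weight zero. This filters $\cA_+(x,z)$ and $\cE(x,z)$. The associated graded complex of $\cE(x,z)$ is the sum, over all words $a_1\cdots a_n$ in generating arrows $a_i:s_i\to t_i$, of
\begin{displaymath}
\Lambda_{t_1z}\otimes ka_1\otimes\Lambda_{t_2s_1}\otimes\cdots\otimes ka_n\otimes\Lambda_{xs_n}\ .
\end{displaymath}
The empty word contributes $\Lambda_{xz}$. The cohomology of a summand is spanned by the word if it is a path from $x$ to $z$, and it vanishes otherwise. Hence $\cA_+(x,z)\to\cE(x,z)$ is a filtered quasi-isomorphism.

(2) Suppose first that $\cA$ is semifree. Then $E^\#$ is a free algebra, and $\Omega=\ker(E\otimes E\to E)$ is the free graded bimodule on the elements $Dw=w\otimes1-1\otimes w$, where $w$ runs through the generators. Order these with the $\xi_x$ first. We have
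\begin{displaymath}
d(D\xi_x)=-\xi_x\,D\xi_x-D\xi_x\,\xi_x\ ,\qquad
d(Da)\equiv-\xi_z\,Da+(-1)^{|a|}Da\,\xi_x
\end{displaymath}
for a generating arrow $a:x\to z$, where the congruence is modulo the bimodule generated by the earlier $Dw$. So $\Omega$ is cellular, as is $E\otimes E=E_0\otimes{}_0E$.

In general, write $\cA=\colim\cA_n$ with $\cA_n$ semifree. Let $\Omega_n$ be the cellular $E$-bimodule induced from the bimodule just constructed for $L\cA_n$. Then $\Omega=\colim\Omega_n$, and the telescope sequence gives a resolution
\begin{displaymath}
0\to\bigoplus\Omega_n\to\bigoplus\Omega_n\to E\otimes E\to E\to0\ .
\end{displaymath}
For a graded module $M$, the kernel of $E\otimes M\to M$ is the colimit of the free modules $\Omega_n\otimes_EM$. It is therefore flat.
\end{proof}

\begin{prop}\label{prop:realize}
A DG functor $F:\cA\to\cB$ between ind-semifree categories presents the curved fibre of $LF:L\cA\to L\cB$.
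\end{prop}
\begin{proof}
Put $A=L\cA$ and $B=L\cB$. Lemmas~\ref{lem:cellular} and~\ref{lem:L} give equivalences
\begin{displaymath}
\Dabs(A)\simeq D(\cA)\times D(k)\ ,\qquad\Dabs(B)\simeq D(\cB)\times D(k)\ .
\end{displaymath}
Since $LF(\xi_x)=\xi_{Fx}$, they turn restriction into $F^*\times\mathrm{id}$. By Theorem~\ref{thm:findim}, the adjoints of restriction are computed by $B\otimes_A-$ on graded projective modules and by $\Hom_A(B,-)$ on graded injective ones. Their kernels are thus $\ker F_!$ and $\ker F_*$. Morphisms from a graded projective module are the same in $H(A)$ and in $\Dabs(A)$, and $\thick(\Tw(A))$ corresponds to the perfect modules. The assertion now follows from Proposition~\ref{prop:fibre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Combine Lemma~\ref{lem:normal} with Proposition~\ref{prop:realize}.
\end{proof}

\subsection{Relative Koszul triality}

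Let $E$ be a DG algebra, $C=\check BE$ its extended bar construction and $\tau:C\to E$ the canonical twisting cochain. By \cite[Theorem 4.7]{GL} and \cite[Section 3.2]{HR}, the functors
\begin{displaymath}
\Dco(C\mhyphen comod)\xrightarrow{\ E\otimes^\tau-\ }\Dtw(E)\xleftarrow{\ \Hom^\tau(E,-)\ }\Dctr(C\mhyphen contra)
\end{displaymath}
are equivalences, where $\Dtw(E)$ is viewed as a quotient of $H(E)$. We obtain the following version for the categories of Becker.

\begin{corollary}\label{cor:triality}
For every CDG algebra $A$ there is a morphism of CDG coalgebras $C\to C'$ such that
\begin{align*}
\Dctr(A)&\simeq\ker\big(\Dco(C\mhyphen comod)\to\Dco(C'\mhyphen comod)\big)\ ,\\
\Dco(A)&\simeq\ker\big(\Dctr(C\mhyphen contra)\to\Dctr(C'\mhyphen contra)\big)\ ,
\end{align*}
where both functors are restriction of scalars.
\end{corollary}
\begin{proof}
Present $A$ by a functor $F$ between semifree categories, and write $f:E\to E'$ for $LF$. By Lemmas~\ref{lem:cellular} and~\ref{lem:L}, the twisted and absolute derived categories agree for $E$ and for $E'$. Let $C\to C'$ be $\check Bf$, formed using compatible retractions of the units.

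The modules $E\otimes^\tau N$ are graded projective, the modules $\Hom^\tau(E,P)$ are graded injective, and
\begin{displaymath}
E'\otimes_E(E\otimes^\tau N)=E'\otimes^{\tau'}N\ ,\qquad\Hom_E(E',\Hom^\tau(E,P))=\Hom^{\tau'}(E',P)\ .
\end{displaymath}
So the two restriction functors correspond to the left and right adjoints of restriction along $f$. Their kernels are $\ker F_!$ and $\ker F_*$, as in the proof of Proposition~\ref{prop:realize}.
\end{proof}

The two kernels need not be related.

\begin{corollary}\label{cor:two}
For any small DG categories $\cE_1$ and $\cE_2$, there is a CDG algebra $A$ with $\Dctr(A)\simeq D(\cE_1)$ and $\Dco(A)\simeq D(\cE_2)$.
\end{corollary}
\begin{proof}
Let $F$ be the functor from the linear category of the quiver $0\to1\to2\to\cdots$ to the discrete linear category on its vertices which kills the arrows. For a diagram $M$, with $M_{-1}=0$, we have
\begin{displaymath}
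(F_!M)_n=\cone(M_{n-1}\to M_n)\ ,\qquad(F_*M)_n=\cone(M_n\to M_{n+1})[-1]\ .
\end{displaymath}
So $\ker F_!=0$, while $\ker F_*$ consists of the constant diagrams. For $F^{op}$ the two roles are exchanged. The same formulas hold for diagrams in $D(\cE_i)$. Apply Theorem~\ref{thm:main} to the disjoint union of $F^{op}\otimes\cE_1$ and $F\otimes\cE_2$.
\end{proof}

\section{Dualizable categories and Morita theory}

\subsection{Algebras of finite global dimension}\label{sec:findim}

\begin{theorem}\label{thm:dualizable}
For a presentable $k$-linear stable $\infty$-category $\cT$, the following are equivalent:
\begin{enumerate}
\item $\cT$ is dualizable.
\item $\cT\simeq\Dabs(A)$ for a CDG algebra $A$ with $\gldim A^\#\le4$.
\item $\cT\simeq\Dabs(A)$ for a CDG algebra $A$ with $\gldim A^\#<\infty$.
\item $\cT\simeq\Dctr(A)$ for a CDG algebra $A$ such that $\kappa_A$ is an equivalence.
\end{enumerate}
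If $\gldim A^\#<\infty$, then the compact objects of $\Dabs(A)$ are the objects of $\thick(\Tw(A))$.
\end{theorem}

The main point is the implication from (1) to (2). A curved fibre usually has infinite global dimension, as the coordinate cross shows. The next lemma gives a condition which prevents this.

\begin{lemma}\label{lem:dimension}
Let $f:A\to B$ be a surjective morphism of CDG algebras whose kernel $\mathfrak i$ satisfies $\mathfrak i^2=\mathfrak i$. Suppose that $A^\#$ has weak dimension at most $1$. Then, for every graded algebra $S$,
\begin{displaymath}
\gldim(R(f)^\#\otimes S)\le\gldim(A^\#\otimes S)+2\ .
\end{displaymath}
\end{lemma}
\begin{proof}
We forget the differentials and write $R=R(f)$. We have $B\otimes_AB=B$ and $\Tor_1^A(B,B)=\mathfrak i/\mathfrak i^2=0$, and the higher Tor groups vanish by hypothesis. Thus $R$ is the tensor algebra of the $A$-bimodule $cB$, and in the standard exact sequence
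\begin{displaymath}
0\to R\otimes_AcB\otimes_AR\to R\otimes_AR\to R\to0
\end{displaymath}
all tensor products agree with the derived ones. For a graded $R\otimes S$-module $M$ we get a triangle
\begin{displaymath}
R\Lot_A(cB\Lot_AM)\to R\Lot_AM\to M\ ,
\end{displaymath}
and hence exact sequences
\begin{displaymath}
\Ext^{n-1}_{A\otimes S}(cB\Lot_AM,N)\to\Ext^n_{R\otimes S}(M,N)\to\Ext^n_{A\otimes S}(M,N)\ .
\end{displaymath}
The complex $cB\Lot_AM$ has homology only in homological degrees $0$ and $1$. So both outer terms vanish for $n>\gldim(A\otimes S)+2$.
\end{proof}

Every homological epimorphism can be brought into this form.

\begin{lemma}\label{lem:perfection}
Let $F:\cA\to\cB$ be a surjective homological epimorphism between semifree categories which is the identity on objects. Then $F$ factors as a quasi-isomorphism $\cA\to\cA_\infty$ followed by a surjection $F_\infty:\cA_\infty\to\cB$, where $\cA_\infty$ is ind-semifree and the kernel of $F_\infty$ is an idempotent ideal.
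\end{lemma}
\begin{proof}
All functors in this proof are the identity on objects. Let $\mathcal O$ be the discrete linear category on these objects, and let $I=\ker F$.

We claim that $I/I^2$ is acyclic. The bimodule $\Omega=\ker(\cA\otimes_{\mathcal O}\cA\to\cA)$ is semifree on the elements $Da$, where $a$ is a generating arrow. So $\cB\Lot_{\cA}\cB$ is the cone of
\begin{displaymath}
u:\cB\otimes_{\cA}\Omega\otimes_{\cA}\cB\to\cB\otimes_{\mathcal O}\cB\ .
\end{displaymath}
If we forget the differentials, the same two-term complex computes $\Tor^{\cA^\#}(\cB^\#,\cB^\#)$. Hence $\coker u=\cB$, and the chain map $a\mapsto1\otimes Da\otimes1$ identifies $I/I^2$ with $\ker u$; compare \cite[Section 2]{CQ}. Since $\cB\Lot_{\cA}\cB\to\cB$ is a quasi-isomorphism, the claim follows.

Thus $\cA/I^2\to\cB$ is a surjective quasi-isomorphism. It has a section $\sigma$, because $\cB$ is cofibrant. Let $\cA'\subset\cA$ be the preimage of $\sigma(\cB)$. Then $\cA'\to\cB$ is surjective with kernel $I^2$. The inclusion $\cA'\to\cA$ has cokernel $I/I^2$, so it is a quasi-isomorphism.

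In the model category of objects over $\cB$, this inclusion is a weak equivalence between fibrant objects, and its target is cofibrant. It therefore has a section up to homotopy. Composing that section with the inclusion gives a quasi-isomorphism $\phi:\cA\to\cA$ with
\begin{displaymath}
F\phi=F\ ,\qquad\phi(I)\subset I^2\ .
\end{displaymath}
Put $\cA_\infty=\colim(\cA\xrightarrow{\phi}\cA\xrightarrow{\phi}\cdots)$. The map $\cA\to\cA_\infty$ is a quasi-isomorphism, and $F$ induces a surjection $F_\infty$ with kernel $\colim I$. This kernel is idempotent because $\phi(I)\subset I^2$.
\end{proof}

\begin{definition}
A CDG algebra is \emph{standard} if it is isomorphic to $R(LF)$, where $F$ is a homological epimorphism between ind-semifree categories which is the identity on objects and is surjective with idempotent kernel.
\end{definition}

For such an $F$, the presentation of $L$ shows that $LF$ is surjective and that its kernel is generated by $\ker F$. This kernel is therefore idempotent. Lemmas~\ref{lem:cellular}, \ref{lem:L} and~\ref{lem:dimension} give
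\begin{equation}\label{eq:dim}
\gldim(R^\#\otimes S)\le4+\gldim S
\end{equation}
for every standard $R$ and every graded algebra $S$.

\begin{proof}[Proof of Theorem~\ref{thm:dualizable}]
Assume (1). By Theorem~\ref{thm:efimov}, $\cT\simeq\ker F_!$ for a homological epimorphism $F$. By Lemmas~\ref{lem:normal} and~\ref{lem:perfection}, we can choose $F$ so that $R=R(LF)$ is standard. Then $\gldim R^\#\le4$ by \eqref{eq:dim}. Proposition~\ref{prop:realize} and Theorem~\ref{thm:findim} give $\cT\simeq\Dctr(R)\simeq\Dabs(R)$, which proves (2).

Clearly (2) implies (3), and (3) implies (4) by Theorem~\ref{thm:findim}.

Assume (4), and let $F:\cA\to\cB$ present $A$. The composite of the continuous functors
\begin{displaymath}
\ker F_!\hookrightarrow D(\cA)\xrightarrow{\ \lambda\ }\ker F_*
\end{displaymath}
corresponds to $\kappa_A$, so it is an equivalence. Thus $\cT$ is a retract of $D(\cA)$, and (1) follows from Theorem~\ref{thm:efimov}.

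For the last assertion, twisted modules are compact. Conversely, let $P$ be graded projective and compact in $\Dabs(A)$. By Theorem~\ref{thm:findim}, the functor $H(A)\to\Dabs(A)$ preserves coproducts and does not change morphisms out of $P$. So $P$ is compact in $H(A)$, hence in $\cL$, and $yP$ is perfect. Now apply Lemma~\ref{lem:compact}.
\end{proof}

\begin{examp}
The derived category of sheaves of $k$-vector spaces on $\mathbb R$ is dualizable \cite{Efimov} and has no nonzero compact object \cite{NeemanSheaves}. It is therefore the absolute derived category of a CDG algebra of global dimension at most $4$ over which every twisted module is contractible. In particular, finite global dimension cannot replace coherence in the theorems on compact generation.
\end{examp}

\begin{examp}
Let $V$ be the valuation ring obtained by localizing $k[t^{1/2^\infty}]$ at the origin, placed in degree $0$, and let $\mathfrak m$ be its maximal ideal. It has weak dimension $1$ and global dimension at most $2$. The curved fibre of $V\to k$ is the commutative algebra
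\begin{displaymath}
R=V[c]/(\mathfrak mc)\ ,\qquad d=0\ ,\quad h=c\ .
\end{displaymath}
It has finite global dimension by Lemma~\ref{lem:dimension}. By Proposition~\ref{prop:fibre}, $\Dabs(R)$ is the kernel of $k\Lot_V-$, that is, the derived category of almost $V$-modules. Nakayama's lemma gives $\Dtw(R)=0$. This is a curved form of Keller's counterexample to the telescope conjecture \cite{KellerSm}.
\end{examp}

\subsection{Duality of left and right modules}

\begin{theorem}\label{thm:duality}
For every CDG algebra $A$, the assignment $P\mapsto-\otimes_AP$ is an equivalence
\begin{displaymath}
\Dctr(A)\simeq\Fun^L(\Dco(A^{op}),D(k))\ .
\end{displaymath}
\end{theorem}

We use the notation of Section 3.1 and write $\cC'$, $\cL'$ and $y'$ for the same constructions with right modules. Put $M^\vee=\Hom_A(M,A)$. For $M\in\cC$, choose a presentation $Q_1\to Q_0\to M\to0$ by contractible twisted modules, and form the transpose $N=\coker(Q_0^\vee\to Q_1^\vee)$. Every $N\in\cC'$ arises in this way, as one sees by dualizing a presentation of $N$. For all left modules $X$ and right modules $Y$ there are exact sequences of complexes
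\begin{gather}
0\to\Hom_A(M,X)\to Q_0^\vee\otimes_AX\to Q_1^\vee\otimes_AX\to N\otimes_AX\to0\ ,\label{eq:tr1}\\
0\to\Hom_{A^{op}}(N,Y)\to Y\otimes_AQ_1\to Y\otimes_AQ_0\to Y\otimes_AM\to0\ .\label{eq:tr2}
\end{gather}
The two middle terms of each are acyclic. We first prove a curved form of Auslander-Gruson-Jensen duality.

\begin{lemma}\label{lem:agj}
The assignment $X\mapsto-\otimes_AX$ is an equivalence $\cL\simeq\Fun^L(\cL',D(k))$.
\end{lemma}
\begin{proof}
Restriction to $\cC'$ identifies the target with $D(\cC')$. Write $t:\cL\to D(\cC')$ for the resulting continuous functor.

Sequence \eqref{eq:tr2} resolves $tM$ by the modules represented by $N$, $Q_1^\vee$ and $Q_0^\vee$. The last two are contractible, so $tM$ is a shift of the module represented by $N$. Thus $t(\cC)$ is a set of compact generators.

By the Yoneda lemma, applying $\Hom_{\cC'}(-,tX)$ to this resolution gives the last three terms of \eqref{eq:tr1}. The exactness of \eqref{eq:tr1} therefore says that $\Hom_A(M,X)\to\mathbb R\Hom(tM,tX)$ is a quasi-isomorphism. Hence $t$ is an equivalence.
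\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
If $y'Y=0$, then $Y\otimes_AX$ is acyclic for $X\in\cC$ by \eqref{eq:tr2}, and hence for all $X\in\cL$. So for $X\in\cL$ and an arbitrary right module $Y$, the complex $Y\otimes_AX$ is the value of the functor of Lemma~\ref{lem:agj} on the approximation $Y'\in\cL'$ from \eqref{eq:approx}.

Apply Lemma~\ref{lem:co} and \eqref{eq:gens} to $A^{op}$. They show that $\Dco(A^{op})$ is the quotient of $\cL'$ by the localizing subcategory generated by the approximations of the modules
\begin{displaymath}
T=\mathrm{Tot}(K\to Q_1^\vee\to N)\ ,\qquad K=Q_0^\vee/M^\vee\ ,
\end{displaymath}
taken over all presentations as above. Thus $\Fun^L(\Dco(A^{op}),D(k))$ is the full subcategory of those $X\in\cL$ for which all $T\otimes_AX$ are acyclic.

By right exactness, $T\otimes_AX$ is quasi-isomorphic to a shift of $\ker(K\otimes_AX\to Q_1^\vee\otimes_AX)$. By \eqref{eq:tr1}, this kernel is
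\begin{displaymath}
\coker\big(M^\vee\otimes_AX\to\Hom_A(M,X)\big)=(\bar yX)(M)\ .
\end{displaymath}
The condition on $X$ is therefore that $\bar yX$ is acyclic. By \eqref{eq:ind} and Lemma~\ref{lem:ctr}, this means that $X$ is homotopy equivalent to a graded projective module.
\end{proof}

In particular, if $\Dco(A^{op})$ is compactly generated or dualizable, then so is $\Dctr(A)$.

\subsection{Bimodules}

The opposite of a standard algebra is standard: the substitutions $\xi_x\mapsto-\xi_x$ and $c\mapsto-c$ give $R(LF)^{op}\cong R(L(F^{op}))$. By \eqref{eq:dim}, tensor products of standard algebras have finite global dimension. We represent their absolute derived categories by graded projective modules. Tensor products of graded projective bimodules are graded projective, so no further resolutions are needed and associativity holds. For Koszul duality of bimodules in the compactly generated setting, see \cite{GHL}.

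\begin{theorem}\label{thm:morita}
Let $R$ and $R'$ be standard CDG algebras.
\begin{enumerate}
\item The tensor product over $k$ induces an equivalence $\Dabs(R)\otimes\Dabs(R')\simeq\Dabs(R\otimes R')$.
\item The assignment $M\mapsto M\otimes_R-$ is an equivalence
\begin{displaymath}
\Dabs(R'\otimes R^{op})\simeq\Fun^L(\Dabs(R),\Dabs(R'))\ .
\end{displaymath}
It takes tensor products of bimodules to composites and the diagonal bimodule to the identity.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Write $R=R(f)$ and $R'=R(f')$, with $f:A\to B$ and $f':A'\to B'$ as in the definition of standard algebras.

Suppose that $(\xi_x)$ resolves $E$ and $(\xi'_{x'})$ resolves $E'$. The tensor product of the two resolutions shows that $(\xi_x\otimes1+1\otimes\xi'_{x'})$ resolves $E\otimes E'$, and the associated DG category is $\cE\otimes\cE'$. By Lemma~\ref{lem:cellular}, the functor
\begin{displaymath}
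\Dctr(E)\otimes\Dctr(E')\to\Dctr(E\otimes E')
\end{displaymath}
is an equivalence. This applies to $E\in\{A,B\}$ and $E'\in\{A',B'\}$, compatibly with extension of scalars.

Restriction along $f$ is fully faithful and continuous on absolute derived categories. Hence the fibre of the unit $\mathrm{id}\to f^*f_!$ defines a continuous right adjoint of the embedding $\Dctr(R)\to\Dctr(A)$. These adjunctions and this fibre sequence are preserved by tensoring with any presentable category $\mathcal U$. So $\Dctr(R)\otimes\mathcal U$ is the kernel of $f_!\otimes\mathrm{id}_{\mathcal U}$. Using this for $f$ and for $f'$, we identify $\Dctr(R)\otimes\Dctr(R')$ with the full subcategory of $\Dctr(A\otimes A')$ consisting of the objects killed by extension to both $B\otimes A'$ and $A\otimes B'$.

On the other hand, $R(f)\otimes E=R(f\otimes\mathrm{id}_E)$ for every CDG algebra $E$. Proposition~\ref{prop:fibre} identifies $\Dctr(R\otimes R')$ with the kernel of
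\begin{displaymath}
\Dctr(A\otimes R')\to\Dctr(B\otimes R')\ .
\end{displaymath}
By the same proposition, the source is the kernel of $\Dctr(A\otimes A')\to\Dctr(A\otimes B')$, and the target embeds fully faithfully in $\Dctr(B\otimes A')$. So $\Dctr(R\otimes R')$ is the same full subcategory of $\Dctr(A\otimes A')$. The tensor product over $k$ commutes with the two embeddings, and (1) follows.

(2) The category $\Dabs(R)$ is dualizable by Theorem~\ref{thm:dualizable}. By Theorem~\ref{thm:duality}, its dual is $\Dabs(R^{op})$, with evaluation $\otimes_R$. We therefore have an equivalence
\begin{displaymath}
\Dabs(R')\otimes\Dabs(R^{op})\to\Fun^L(\Dabs(R),\Dabs(R'))\ ,\qquad(P',N)\mapsto P'\otimes(N\otimes_R-)\ .
\end{displaymath}
It is the composite of the equivalence in (1) with $M\mapsto M\otimes_R-$, so the latter is an equivalence as well.

Compatibility with composition is the associativity of the tensor product. Tensoring a finite graded projective resolution of the diagonal bimodule with a module $P$ gives a finite resolution of $P$. So the diagonal goes to the identity.
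\end{proof}

\begin{remark}
Taking endomorphisms of the diagonal, we find that the Hochschild cohomology of any dualizable category is the Hochschild cohomology of the second kind, in the sense of Polishchuk and Positselski \cite{PP}, of a standard algebra representing it.
\end{remark}

Finally, we return to twisted derived categories of arbitrary CDG algebras. Hoyer and Rasmussen \cite[Section 3.4]{HR} construct functors
\begin{displaymath}
\otimes_B^{\mathrm{II},\mathbb L}:\Dtw(A\otimes B^{op})\times\Dtw(B\otimes C^{op})\to\Dtw(A\otimes C^{op})\ ,
\end{displaymath}
computed by the ordinary tensor product on bimodules which are cofibrant in the model structure of \cite{GL}. Twisted bimodules are cofibrant. The following counterexample is obtained by passing to the generic point in an example of theirs.

\begin{prop}\label{prop:nonassoc}
Let $B=k[\epsilon]/(\epsilon^2)$ with $|\epsilon|=1$ and let $K=k(x)$ be in degree $0$, both with zero differential and curvature. There are a $K$-$B$-bimodule $Y$ and a $B$-$K$-bimodule $X$ such that, with $K$ regarded as a $K$-$k$-bimodule,
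\begin{displaymath}
(Y\otimes_B^{\mathrm{II},\mathbb L}X)\otimes_K^{\mathrm{II},\mathbb L}K\not\cong0\ ,\qquad
Y\otimes_B^{\mathrm{II},\mathbb L}(X\otimes_K^{\mathrm{II},\mathbb L}K)\cong0\ .
\end{displaymath}
\end{prop}
\begin{proof}
Let $X=B\otimes K$ with $d(1\otimes1)=\epsilon\otimes x$, and let $Y=K\otimes B$ with $d(1\otimes1)=-x\otimes\epsilon$. Both are twisted bimodules. So is $Y\otimes_BX$, which is the two-term complex
\begin{displaymath}
K\otimes K\xrightarrow{\ 1\otimes x-x\otimes1\ }K\otimes K\ .
\end{displaymath}
The first expression in the statement is this complex viewed as a left $K$-module. Its cohomology is $K$, so it is nonzero in $\Dtw(K)=D(K)$.

For the second expression, it suffices to show that $X$, viewed as a left $B$-module, lies in $\Tw(B)^\perp$. A twisted module has the form $T=B\otimes V$ with $dv=d_0v+\epsilon a(v)$, where $a$ is an endomorphism of degree $0$ of the finite dimensional space $V$. Then
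\begin{displaymath}
\Hom_B(T,X)=\Hom(V,K)\oplus\epsilon\Hom(V,K)
\end{displaymath}
is a shifted cone of a map which in each degree has the form $x\pm a^*$. This map is invertible because $x$ is transcendental over $k$. Hence $\Hom_B(T,X)$ is acyclic.
\end{proof}

\end{document}
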